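\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

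\title[Regional fractional Laplacians in convex domains]{Regional fractional Laplacians:\\ Boundary regularity in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem $\Ds_\Om u=f$ for the regional fractional Laplacian in an arbitrary bounded convex domain $\Om\subset\R^N$. For $s>1/2$ we prove that $|\n u|$ is bounded pointwise by the Riesz potential of order $2s-1$ of $|f|$. In particular, $u$ is Lipschitz up to the boundary if $f\in L^p(\Om)$ and $2s-N/p>1$, and Lipschitz cannot be replaced by $C^1$. For $0<2s-N/p<1$ we obtain $u\in C^{2s-N/p}(\ov\Om)$, provided $s\ge1/2$ or $N=2$. These exponents were previously known in $C^{1,\beta}$ and $C^1$ domains, respectively. The results extend to open sets which are close in measure to convex cones at most scales. The main step is a nonlocal Lichnerowicz inequality on convex subsets of the sphere, from which we derive a monotonicity formula and a Liouville theorem in convex cones.
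\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$ and let $\Om\subset\R^N$ be open. The regional fractional Laplacian
$$
\Ds_\Om u(x)=c_{N,s}\,p.v.\int_\Om\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy
$$
is associated with the bilinear form
$$
\cC_\Om(u,v)=\frac{c_{N,s}}2\int_{\Om\times\Om}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dxdy .
$$
On $H^s(\Om)$, this is the Dirichlet form of the reflected stable process of Bogdan, Burdzy and Chen \cite{BBC}. We are concerned with the corresponding Neumann problem, that is, with functions $u\in H^s(\Om)$ such that
\begin{equation}\label{eq:N}
\cC_\Om(u,\vp)=\int_\Om f\vp\,dx\qquad\text{for all }\vp\in C^\infty_c(\R^N).
\end{equation}

Suppose that $f\in L^p(\Om)$ with $p>N/2s$. In Lipschitz domains, Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved that $u\in C^\alpha(\ov\Om)$ for some small $\alpha>0$; see also Chen and Kumagai \cite{CK}. The optimal exponent was found by Fall \cite[Theorems 1.1 and 1.2]{Fa}. He showed that $u\in C^{2s-N/p}(\ov\Om)$ if $2s-N/p<1$ and $\Om$ is $C^1$, and that $\n u$ is H\"older continuous if $2s-N/p>1$ and $\Om$ is $C^{1,\beta}$. Fall and Ros-Oton \cite{FR} then proved sharp Schauder estimates. For the fractional Laplacian with an exterior Neumann condition, which is a different problem, see \cite{AFR,DRVW}.

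The sharp results just quoted are obtained by blowing up to a half-space, and they do not apply at edges or corners. For the Laplacian, on the other hand, convexity can replace smoothness: by a theorem of Maz'ya \cite{Ma}, solutions of the Neumann problem with $f\in L^p$, $p>N$, are Lipschitz in every bounded convex domain. The purpose of this paper is to prove the corresponding statement for $\Ds_\Om$.

\subsection{Boundary regularity in convex domains}
Our H\"older estimate holds when
\begin{equation}\label{eq:range}
s\in[1/2,1)\ \text{ and }\ N\ge2,\qquad\text{or}\qquad s\in(0,1)\ \text{ and }\ N=2 .
\end{equation}

\begin{theorem}\label{th:1}
Assume \eqref{eq:range} and let $\Om$ be a bounded convex open set. Let $p<\infty$ satisfy $0<2s-N/p<1$, let $f\in L^p(\Om)$ and let $u$ solve \eqref{eq:N}. Then there is $C=C(N,s,p,\Om)$ such that
$$
[u]_{C^{2s-N/p}(\ov\Om)}\le C\|f\|_{L^p(\Om)} .
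$$
\end{theorem}

The gradient estimate holds in every dimension and for every $s>1/2$.

\begin{theorem}\label{th:2}
Let $s\in(1/2,1)$ and let $\Om$ be a bounded convex open set. Let $f\in L^{\frac{2N}{N+2s}}(\Om)$ and let $u$ solve \eqref{eq:N}. Then $u\in W^{1,1}(\Om)$ and there is $C=C(N,s,\Om)$ such that
\begin{equation}\label{eq:pot}
|\n u(x)|\le C\int_\Om\frac{|f(y)|}{|x-y|^{N-2s+1}}\,dy\qquad\text{for a.e. }x\in\Om .
\end{equation}
Moreover, if $f$ belongs to the Lorentz space $L^{\frac N{2s-1},1}(\Om)$, in particular if $f\in L^p(\Om)$ with $2s-N/p>1$, then
$$
[u]_{C^{0,1}(\ov\Om)}\le C\|f\|_{L^{\frac N{2s-1},1}(\Om)} .
$$
\end{theorem}

\subsection{More general open sets}
Convexity is needed only in an asymptotic and measure theoretic sense. We call an open set $\Om$ \emph{thick} if, for some $\kappa>0$,
$$
|\Om\cap B_r(x)|\ge\kappa r^N\qquad\text{for all }x\in\ov\Om,\ 0<r\le1 .
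$$
By a \emph{convex cone} we always mean a nonempty open convex cone $\G\neq\R^N$ with vertex at the origin. For $z\in\de\Om$ we put
$$
\e_\Om(z,r)=\inf\big\{r^{-N}|(\Om\,\triangle\,(z+\G))\cap B_r(z)|\ :\ \G\text{ a convex cone}\big\},
$$
and we consider the two conditions
\begin{align}
&\sup_{z\in\de\Om}\int_0^1 1_{\{\e_\Om(z,r)>\eta\}}\frac{dr}r<\infty\qquad\text{for every }\eta>0,\label{eq:H0}\\
&\sup_{z\in\de\Om}\int_0^1\e_\Om(z,r)\frac{dr}r<\infty .\label{eq:H1}
\end{align}
Clearly \eqref{eq:H1} implies \eqref{eq:H0}.

\begin{theorem}\label{th:3}
Theorem \ref{th:1} holds for every bounded thick open set satisfying \eqref{eq:H0}. Theorem \ref{th:2} holds for every bounded thick open set satisfying \eqref{eq:H1}.
\end{theorem}

By Lemma \ref{lem:convex} below, \eqref{eq:H0} holds for bounded sets which are locally $C^1$ images of convex sets, and \eqref{eq:H1} holds for $C^{1,\mathrm{Dini}}$ images. Thus, for bounded sets and in the range \eqref{eq:range}, Theorem \ref{th:3} contains the H\"older regularity of \cite[Theorem 1.1]{Fa}. It also gives \eqref{eq:pot} in $C^{1,\mathrm{Dini}}$ domains.

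The next result shows that one can neither improve Lipschitz to $C^1$ nor admit nonconvex cones. The notation in (ii) is explained in Section \ref{s:not}.

\begin{proposition}\label{prop:sharp}
Let $N=2$ and $s\in(1/2,1)$.
\begin{itemize}
\item[(i)] There are a bounded convex open set $\Om$, a function $f\in C^\infty_c(\Om)$ and a solution $u$ of \eqref{eq:N} such that $u\notin C^1(\ov\Om)$.
\item[(ii)] If $\G$ is a sector with opening in $(\pi,2\pi)$, then $\Ds_{\ov\G}u=0$ in $\R^2$ has a nonzero solution which is homogeneous of some degree $\beta\in(0,1)$.
\end{itemize}
\end{proposition}

\begin{remark}
We do not know whether Theorem \ref{th:1} holds when $s<1/2$ and $N\ge3$. The restriction \eqref{eq:range} comes only from Lemma \ref{lem:key}. We also make no claim on the behaviour of the constants as $s\to1$.
\end{remark}

Let us describe the proofs. For the Laplacian, homogeneous solutions of degree in $(0,1)$ in a convex cone are excluded by the Lichnerowicz inequality for convex spherical domains, see Escobar \cite{Es}. Its nonlocal counterpart, Theorem \ref{th:Lich}, is the main new ingredient here. To prove it, we write a function with zero mean on the cross section as $E(x)\cdot x$, where $E$ is a divergence free vector field tangent to the cone. By inversion in the unit sphere, the quadratic form is then bounded from below in terms of the Hessians of two Riesz potentials. One potential is concave, and the other is handled by a weighted Reilly formula. The use of an auxiliary Neumann problem together with Reilly's formula is classical; see \cite{KM,QX} for weighted versions, and \cite{LWZ,LLS} for related concavity properties of Riesz energies of convex bodies.

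We then pass to a local equation by means of the Caffarelli--Silvestre extension \cite{CS}, which was used in \cite{Fa,FR} on the half-line. We divide the extension of $u1_\Om$ by that of $1_\Om$; the underlying algebraic identity is the one used for the fractional conductivity equation in \cite{Co}. This leads to a monotonicity formula of Alt--Caffarelli--Friedman type \cite{ACF} and to a Liouville theorem. The H\"older estimate follows by a blow up argument in the manner of \cite{Se,Fa}. For the Lipschitz estimate we show that the monotonicity formula holds in $\Om$ up to summable errors.

Section \ref{s:not} fixes the notation. The inequality on the sphere is proved in Section \ref{s:sphere} and the Liouville theorem in Section \ref{s:Liou}. Section \ref{s:reg} contains the local estimates, and the proofs of the main results are completed in Section \ref{s:main}.

\section{Notations}\label{s:not}

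Throughout the paper,
$$
M=N+2s,\qquad m=N-2s>0,\qquad\beta_*=\min(1,2s)>s .
$$
Convex cones and bounded convex open sets are thick. If $\Om$ is thick, then $|\de\Om|=0$ and every function in $H^s(\Om)$ is the restriction of a function in $H^s(\R^N)$, see \cite[Chapter V]{JW}. In particular $C^\infty_c(\R^N)$ is dense in $H^s(\Om)$, and the Sobolev embedding holds.

We denote by $\cH(\Om)$ the set of functions $u$ which belong to $H^s(\Om\cap B_R)$ for all $R$ and satisfy $\int_\Om|u|(1+|y|)^{-M}dy<\infty$. If $B$ is a ball or $B=\R^N$, we write
$$
\Ds_{\ov\Om}u=0\quad\text{in }B
$$
to mean that $u\in\cH(\Om)$ and $\cC_\Om(u,\vp)=0$ for all $\vp\in C^\infty_c(B)$. For thick $\Om$ we may then take $\vp=\chi v$ with $\chi\in C^\infty_c(B)$ and $v\in\cH(\Om)$. We set
\begin{align*}
O_u(x,r)&=\inf_{a\in\R}r^{-N/2}\|u-a\|_{L^2(\Om\cap B_r(x))},\\
\cN_u(x,r)&=r^{-N/2}\|u\|_{L^2(\Om\cap B_r(x))}+r^{2s}\int_{\Om\setminus B_r(x)}\frac{|u(y)|}{|x-y|^M}\,dy .
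\end{align*}
Let $\Om$ be thick, $0\in\ov\Om$, $r_k=2^{-k}$, and let $a_k$ be the mean of $u$ on $\Om\cap B_{r_k}$. Then $|a_i-a_{i+1}|\le CO_u(0,r_i)$ for $i\ge0$. Splitting the tail into dyadic annuli, we get
\begin{equation}\label{eq:tel}
\cN_{u-a_k}(0,r_k)\le C\sum_{i=0}^k2^{-2s(k-i)}O_u(0,r_i)+C2^{-2sk}\cN_u(0,1).
\end{equation}

\section{A Lichnerowicz inequality on convex spherical domains}\label{s:sphere}

For $x,\om\in S^{N-1}$ and $r>0$ we write $c=x\cdot\om$ and $q=|x-r\om|^2=1+r^2-2rc$. The substitution $r\mapsto1/r$ changes $q$ into $q/r^2$. For $0\le\beta<2s$ we define
$$
k_\beta=k_\beta(c)=\int_0^\infty r^{N-1+\beta}q^{-M/2}dr=\int_0^1(r^{N-1+\beta}+r^{2s-1-\beta})q^{-M/2}dr .
$$
The kernel $k_0$ is comparable to $|x-\om|^{1-M}$. Moreover
$$
k_\beta-k_0=\int_0^1(r^{2s-1-\beta}-r^{N-1})(1-r^\beta)q^{-M/2}dr
$$
is integrable in $\om$, because $\int_{S^{N-1}}q^{-M/2}d\om\le C(1-r)^{-1-2s}$. For an open set $D\subset S^{N-1}$ let $\Sigma_\delta=\{(x,\om)\in D\times D:|x-\om|>\delta\}$ and
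\begin{equation}\label{eq:Q}
\begin{split}
Q_\beta(\phi)&=\frac12\int_{D\times D}(\phi(x)-\phi(\om))^2k_0-\int_{D\times D}\phi(x)\phi(\om)(k_\beta-k_0)\\
&=\lim_{\delta\to0}\int_{\Sigma_\delta}\big(k_0\,\phi(x)^2-k_\beta\,\phi(x)\phi(\om)\big).
\end{split}
\end{equation}
This form describes the operator on homogeneous functions. Namely, let $\G$ be the cone over $D$ and $u(y)=|y|^\beta\phi(y/|y|)$ with $\phi\in H^s(D)$, so that $u\in\cH(\G)$. Restricting the integral to pairs whose directions lie in $\Sigma_\delta$, using polar coordinates and letting $\delta\to0$, we find
\begin{equation}\label{eq:polar}
\cC_\G(u,\vp)=c_{N,s}\int_0^\infty\rho^{\beta+m-1}Q_\beta(\phi,\vp(\rho\,\cdot))\,d\rho .
\end{equation}
Here $Q_\beta(\cdot,\cdot)$ is the associated bilinear form, and either $\vp\in C^\infty_c(\R^N)$ or $\vp=\chi(|y|)u$ with $\chi\in C^\infty_c(0,\infty)$.

\begin{theorem}\label{th:Lich}
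Assume \eqref{eq:range}. Let $\G$ be a convex cone, $D=\G\cap S^{N-1}$, and $\beta\in(0,1]$ with $\beta<2s$. If $\phi\in C^\g(S^{N-1})$ for some $\g\in(s,1)$ and $\int_D\phi=0$, then $Q_\beta(\phi)\ge0$.
\end{theorem}

We may assume that $\G\subset\{x_N>0\}$. We exhaust $\G\cap\{x_N=1\}$ by smooth bounded convex sets, approximate $\phi$ by smooth functions in $C^{\g'}$, $s<\g'<\g$, and subtract the means. By dominated convergence, it is thus enough to treat the case where $\phi$ and $\de D$ are smooth and $\ov D$ lies in an open hemisphere. We assume this for the rest of the section.

Since $\int_D\phi=0$, there is $\psi\in C^\infty(\ov D)$ with
$$
-\Delta_{S^{N-1}}\psi=(N-1)\phi\ \text{ in }D,\qquad\de_\nu\psi=0\ \text{ on }\de D,
$$
where $\nu$ is the exterior normal. We put
$$
\xi=\n_{S^{N-1}}\psi,\qquad E(x)=\xi(x)+\phi(x)x ,
$$
and extend $E$ to $\ov\G\setminus\{0\}$ as a homogeneous field of degree $0$. Then $\dv E=0$ in $\G$, $E$ is tangent to $\de\G$, and $E(x)\cdot x=\phi(x)$ on $D$.

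\begin{lemma}\label{lem:flux}
We have
$$
Q_\beta(\phi)\ge\lim_{\delta\to0}\int_{\Sigma_\delta}k_0\,\phi(x)\big(\phi(x)-E(\om)\cdot x\big).
$$
\end{lemma}

\begin{proof}
Since $k_1$ is infinite for $2s\le1$, we use the renormalized kernel
$$
\hat k=\int_0^\infty r^N\big(q^{-M/2}-1_{\{r>1\}}r^{-M}\big)dr=\int_0^1\big(r^Nq^{-M/2}+r^{2s-2}(q^{-M/2}-1)\big)dr .
$$
Up to an additive constant, $\hat k-k_\beta$ equals the integrable kernel
$$
\int_0^1(r^{2s-2}-r^{N-1+\beta})(1-r^{1-\beta})(q^{-M/2}-1)\,dr .
$$
For $r<1$, $q^{-M/2}$ is a power series in $x\cdot\om$ with nonnegative coefficients, hence a positive semidefinite kernel. As $\int_D\phi=0$, it follows that
\begin{equation}\label{eq:Qhat}
Q_\beta(\phi)\ge\lim_{\delta\to0}\int_{\Sigma_\delta}\big(k_0\,\phi(x)^2-\hat k\,\phi(x)\phi(\om)\big).
\end{equation}
Differentiating in $c$, we get
$$
\hat k'-ck_0'=M\int_0^\infty r^N(r-c)q^{-M/2-1}dr=-\int_0^\infty r^N\de_r(q^{-M/2})\,dr=Nk_0 .
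$$
Hence $j=(\hat k-ck_0)/(N-1)$ satisfies $j'=k_0$, and on the sphere
$$
\dv_\om\big(j(x\cdot\om)\xi(\om)\big)=k_0\,\xi(\om)\cdot x-(\hat k-ck_0)\phi(\om)=k_0\,E(\om)\cdot x-\hat k\,\phi(\om).
$$
Let $j_\delta=j(1-\delta^2/2)$. The field $\min(j,j_\delta)\xi$ is Lipschitz and tangent to $\de D$, so its divergence has zero integral. Therefore
\begin{equation}\label{eq:flux}
\int_{D\setminus B_\delta(x)}\big(k_0\,E(\om)\cdot x-\hat k\,\phi(\om)\big)d\om=(N-1)j_\delta\int_{D\cap B_\delta(x)}\phi .
\end{equation}
Since $|j_\delta|\le C+C\int_\delta^2\rho^{2-M}d\rho=o(\delta^{1-N})$, the right hand side tends to $0$ uniformly in $x$. Together with \eqref{eq:Qhat}, this proves the lemma.
\end{proof}

Convexity enters in the next lemma.

\begin{lemma}\label{lem:key}
If \eqref{eq:range} holds, then
$$
\lim_{\delta\to0}\int_{\Sigma_\delta}k_0\,\big((E(x)\cdot x)^2-(E(x)\cdot\om)^2\big)\ge0 .
$$
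\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $\de D$ on the sphere, and let $T_\delta(x)$ be the integral of the above integrand over $\om\in D\setminus B_\delta(x)$. The bracket is $O(|x-\om|)$. Up to an error $O(|x-\om|^2)$, it is odd under the reflection $\om\mapsto2cx-\om$. Hence $T_\delta$ has a pointwise limit $T$, and
$$
|T_\delta(x)|\le C+C\int_{d(x)}^\pi\rho^{-2s}d\rho\le Cd(x)^{-s}.
$$
By dominated convergence, we have to show that $\int_DT\ge0$.

\smallskip
\emph{Case 1: $N\ge3$ and $s\ge1/2$.} Let $\Phi(z)=|z|^{2-M}/(M-2)$, so that
$$
\n^2\Phi(z)=M|z|^{-M-2}z\otimes z-|z|^{-M}I .
$$
For $L>2$ we consider the potentials
$$
V_L(x)=\int_{\G\cap B_L}\Phi(x-y)\,dy,\qquad W(x)=\int_\G\Phi(x-y)|y|^{-m}dy .
$$
For $x\in\G\cap B_L$ and $\theta\in S^{N-1}$ let $\ell(x,\theta)=\sup\{\rho:x+\rho\theta\in\G\cap B_L\}$. This is a concave function of $x$, and
$$
V_L(x)=\frac1{(M-2)(2-2s)}\int_{S^{N-1}}\ell(x,\theta)^{2-2s}d\theta .
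$$
Since $2-2s\le1$, we conclude that $V_L$ is concave in $\G\cap B_L$. Since $N\ge3$, the function $W$ is finite, positive and continuous in $\R^N\setminus\{0\}$. It is smooth in $\G$ and homogeneous of degree $2-N$. As $\n\Phi$ is odd, we also have $|\n W|\le Cd^{-s}$ on $D$.

Fix $x\in D$. The density $(|y|^{-m}-1_{B_L})1_\G$ is smooth near $x$ and vanishes at $x$. Hence
\begin{equation}\label{eq:pv}
\lim_{L\to\infty}\n^2(W-V_L)(x)=p.v.\int_\G\n^2\Phi(x-y)\,(|y|^{-m}-1)\,dy .
\end{equation}
In the coordinates $y=e^\lambda\exp_x\zeta$ near $x$, the integrand is an odd function of $(\lambda,\zeta)$, homogeneous of degree $1-M$, plus an integrable function. So the principal value can also be computed by removing the points $y=r\om$ with $|x-\om|\le\delta$. For $\om\ne x$, the radial integral in \eqref{eq:pv} is
$$
\int_0^\infty(r^{2s-1}-r^{N-1})\big(Mq^{-M/2-1}(x-r\om)^{\otimes2}-q^{-M/2}I\big)dr .
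$$
We substitute $r\mapsto1/r$ in the terms containing $r^{2s-1}$. The multiples of $I$ cancel, and we are left with
\begin{multline*}
M\int_0^\infty r^{N-1}q^{-M/2-1}\big((rx-\om)^{\otimes2}-(x-r\om)^{\otimes2}\big)dr\\
=M\int_0^\infty r^{N-1}(r^2-1)q^{-M/2-1}dr\ (x\otimes x-\om\otimes\om).
\end{multline*}
Since $r^2-1=r\de_rq-q$, an integration by parts shows that the scalar factor is $2Nk_0-Mk_0=mk_0$. Thus
$$
\lim_{L\to\infty}\n^2(W-V_L)(x)=m\ p.v.\int_Dk_0\,(x\otimes x-\om\otimes\om)\,d\om ,
$$
and the concavity of $V_L$ gives
\begin{equation}\label{eq:TW}
mT\ge\n^2W(E,E)\qquad\text{on }D .
\end{equation}

Write $\de_E=E\cdot\n$. Because $\dv E=0$,
$$
\n^2W(E,E)=\dv F+W\tr\big((DE)^2\big),\qquad F=(\de_EW)E-W\de_EE .
$$
At $x\in D$ we have $DE\,x=0$, and the tangential block of $DE$ is the symmetric matrix $\n^2_{S^{N-1}}\psi+\phi I$. Hence $\tr((DE)^2)=|\n^2_{S^{N-1}}\psi+\phi I|^2\ge0$. The field $F$ is homogeneous of degree $1-N$, so on $D$ its divergence is the spherical divergence of its tangential part. For small $\eta>0$, \eqref{eq:TW} therefore yields
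$$
m\int_{\{d>\eta\}}T\ge\int_{\{d=\eta\}}\big((\de_EW)\,E\cdot\nu-W\,\nu\cdot\de_EE\big).
$$
On $\{d=\eta\}$ we have $E\cdot\nu=O(\eta)$, so the first term is $O(\eta^{1-s})$. On $\de\G$ we have $-\nu\cdot\de_EE=E\cdot\de_E\nu\ge0$, because $E$ is tangent and $\G$ is convex. Letting $\eta\to0$ we get $\int_DT\ge0$.

\smallskip
\emph{Case 2: $N=2$.} We identify $D$ with an interval $(0,l)$, $l<\pi$, and put $g=\psi'$. Then $g'=-\phi$ and $g(0)=g(l)=0$. If $x$ and $\om$ have angles $\vartheta$ and $\vartheta+\tau$, then
$$
(E(x)\cdot x)^2-(E(x)\cdot\om)^2=(g'^2-g^2)(\vartheta)\sin^2\tau+(g^2)'(\vartheta)\sin\tau\cos\tau .
$$
Let $a(\vartheta)=\int_0^\vartheta k_0(\cos\tau)\sin^2\tau\,d\tau$ and let $b$ be a primitive of $a'(\vartheta)\cot\vartheta$. Then
$$
T=\big(a(\vartheta)+a(l-\vartheta)\big)(g'^2-g^2)+\big(b(l-\vartheta)-b(\vartheta)\big)(g^2)' .
$$
Two integrations by parts, in which the boundary terms vanish, give
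$$
\int_0^l\big(a(g'^2-g^2)-b\,(g^2)'\big)=\int_0^la\,\big(g'^2-g^2-(g^2\cot\vartheta)'\big)=\int_0^la\,(g'-g\cot\vartheta)^2\ge0 .
$$
The two remaining terms are treated in the same way after the change of variable $\vartheta\mapsto l-\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Lich} (completed)]
We have
$$
2\phi(x)\big(\phi(x)-E(\om)\cdot x\big)\ge\phi(x)^2-(E(\om)\cdot x)^2 .
$$
We multiply by $k_0$, integrate over $\Sigma_\delta$, and exchange $x$ and $\om$ in the last term. The result then follows from Lemmas \ref{lem:flux} and \ref{lem:key}.
\end{proof}

\section{Liouville theorem}\label{s:Liou}

In this section we prove the following result. For a half-space it is contained in \cite{Fa}.

\begin{theorem}\label{th:Liou}
Assume \eqref{eq:range}, let $\G$ be a convex cone and suppose that $\Ds_{\ov\G}u=0$ in $\R^N$. If $\|u\|_{L^2(\G\cap B_R)}\le CR^{N/2+\g}$ for all $R\ge1$ and some $\g\in(0,\beta_*)$, then $u$ is constant.
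\end{theorem}

\subsection{A weighted extension}
We write $X=(x,t)\in\R^{N+1}_+$ and $\cB_r=\{X\in\R^{N+1}_+:|X|<r\}$. On the upper unit half-sphere $\Sp$ we use the measure $d\sigma=t^{1-2s}d\theta$. Let $P_t(z)=p_{N,s}t^{2s}(|z|^2+t^2)^{-M/2}$ be the Poisson kernel of \cite{CS}, which has integral $1$. For a thick set $\Om$ and $u\in\cH(\Om)$ we define
$$
h=h_\Om=P_t*1_\Om,\qquad U=\frac{P_t*(u1_\Om)}h,\qquad d\mu=t^{1-2s}h^2dX ,
$$
and call $U$ the extension of $u$. The functions $h$, $hU$ and $t^{2s}$ solve $\dv(t^{1-2s}\n\,\cdot)=0$. Therefore
\begin{equation}\label{eq:loc}
\dv(t^{1-2s}h^2\n U)=0,\qquad\dv\big(t^{1-2s}h^2\n(t^{2s}/h)\big)=0\qquad\text{in }\R^{N+1}_+ .
\end{equation}
Since $|\n_XP_t|\le CP_t/t$, we have, however $u$ is defined outside $\Om$,
\begin{equation}\label{eq:M}
h|U-u(x)|+th|\n U|\le C\cM u,\qquad\cM u(x,t):=\int_{\R^N}P_t(z)|u(x+z)-u(x)|\,dz .
\end{equation}

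\begin{lemma}\label{lem:ext}
Let $\Om$ be thick and let $u,v\in\cH(\Om)$ have extensions $U,V$.
\begin{itemize}
\item[(i)] For every $R$ there are $u_n\in C^\infty_c(\R^N)$ whose extensions satisfy $U_n\to U$ and $\n U_n\to\n U$ in $L^2(\cB_R;\mu)$.
\item[(ii)] There is $\ov\kappa_s>0$ such that, for all $\chi\in C^\infty_c(\R^{N+1})$,
$$
\int_{\R^{N+1}_+}\n U\cdot\n(\chi V)\,d\mu=\ov\kappa_s\,\cC_\Om(u,\chi(\cdot,0)v).
$$
\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
(\cM u)^2\le C\int_{\R^N}P_t(z)(1+|z|/t)^{-s}|u(x+z)-u(x)|^2dz ,
$$
and $\int_0^\infty t^{-1-2s}P_t(z)(1+|z|/t)^{-s}dt=C|z|^{-M}$. Hence
$$
\int_{\R^{N+1}_+}t^{-1-2s}(\cM u)^2dX\le C[u]^2_{H^s(\R^N)} .
$$
Given $R$, we can write $u=u'+u''$ in $\Om$, where $u'\in H^s(\R^N)$, and $u''$ vanishes in $B_{2R}$ and belongs to $L^1(\R^N;(1+|y|)^{-M})$. In $\cB_R$, the function $\cM u''$ is bounded by $C_Rt^{2s}$ times the norm of $u''$ in this space. We approximate $u'$ and $u''$ by test functions in the respective norms, the latter by functions vanishing in $B_{2R}$. Then (i) follows from \eqref{eq:M}.

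By the same approximation it suffices to prove (ii) for $u,v\in C^\infty_c(\R^N)$. In that case $\cM u+\cM v\le Ct^\g$ for any fixed $\g\in(s,\beta_*)$. By \eqref{eq:loc}, \eqref{eq:M} and the divergence theorem,
$$
\int_{\{t>\delta\}}\n U\cdot\n\big(\chi(V-v(x))\big)d\mu=O(\delta^{2\g-2s}).
$$
So we may replace $\chi V$ by $\Psi=\chi v(x)$. Put $\vp=\Psi(\cdot,0)$. For $a\in C^\infty_c(\R^N)$ with $0\le a\le1$, let $h_a=P_t*a$ and $w_a=P_t*(au)$. By the extension formula of \cite{CS},
\begin{align*}
\int t^{1-2s}(h_a\n w_a-w_a\n h_a)\cdot\n\Psi&=\int t^{1-2s}\big(\n w_a\cdot\n(h_a\Psi)-\n h_a\cdot\n(w_a\Psi)\big)\\
&=\ov\kappa_s\big(\cC_{\R^N}(au,a\vp)-\cC_{\R^N}(a,au\vp)\big),
\end{align*}
and the last expression equals
$$
\ov\kappa_s\frac{c_{N,s}}2\int_{\R^{2N}}a(x)a(y)\frac{(u(x)-u(y))(\vp(x)-\vp(y))}{|x-y|^M}\,dxdy .
$$
As in \eqref{eq:M}, $|h_a\n w_a-w_a\n h_a|\le Ct^{\g-1}$ uniformly in $a$. Letting $a\to1_\Om$ pointwise, we obtain (ii) by dominated convergence.
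\end{proof}

\begin{lemma}\label{lem:grad}
Let $\Om$ be thick, $0\in\ov\Om$ and $\g\in(0,\beta_*)$. If
$$
[u]_{C^\g(\Om\cap B_4)}+\int_\Om|u-u(0)|(1+|y|)^{-M}dy\le1,
$$
then $|\n U|\le C(N,s,\g,\kappa)\,t^{\g-1}$ in $\cB_1$.
\end{lemma}

\begin{proof}
Let $z\in\ov\Om$ be a nearest point to $X\in\cB_1$, and let $d=|X-z|$. Then $t\le d\le1$, $|z|\le2$, and $|X-y|$ is comparable to $d+|y-z|$ for $y\in\Om$. Consequently
$$
\int_\Om\frac{dy}{|X-y|^M}\ge C^{-1}d^{-2s},\qquad\int_\Om\frac{|u(y)-u(z)|}{|X-y|^M}\,dy\le Cd^{\g-2s}.
$$
Now $U(X)-u(z)$ is the mean of $u-u(z)$ over $\Om$ with weight $|X-y|^{-M}$, and $|\n_X|X-y|^{-M}|\le Md^{-1}|X-y|^{-M}$. Hence $|\n U(X)|\le Cd^{\g-1}$.
\end{proof}

If $\G$ is a cone, then $h_\G$ is homogeneous of degree $0$. Theorem \ref{th:Lich} now turns into a weighted Poincar\'e inequality on $\Sp$.

\begin{proposition}\label{prop:Poin}
Assume \eqref{eq:range}. Let $\G$ be a convex cone and $\beta\in(0,1]$ with $\beta<2s$. Let $F\in C^1(\Sp)$ satisfy $|\n F|\le Ct^{\g-1}$ for some $\g\in(s,\beta_*)$, so that $F\in C^\g(\ov\Sp)$. If $a$ is the mean of $F$ over $D=\G\cap S^{N-1}$, then
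$$
\int_\Sp|\n F|^2h_\G^2\,d\sigma\ge\beta(\beta+m)\int_\Sp(F-a)^2h_\G^2\,d\sigma .
$$
\end{proposition}

\begin{proof}
We may assume $a=0$. Put $h=h_\G$, $\lambda=\beta(\beta+m)$ and
$$
\cQ(F)=\int_\Sp(|\n F|^2-\lambda F^2)h^2d\sigma .
$$
Let $\phi$ be the restriction of $F$ to $S^{N-1}$, let $u(y)=|y|^\beta\phi(y/|y|)$ and let $U$ be its extension, which is homogeneous of degree $\beta$. On $\Sp$ we have $\cM u+|F-u(x)|\le Ct^\g$. By \eqref{eq:M}, the function $Z=F-U$ satisfies $h|Z|+th|\n Z|+th|\n U|\le Ct^\g$ on $\Sp$. Since $\g>s$, a cutoff in $t$ shows that $Z$ is a limit in $H^1(\Sp;h^2\sigma)$ of functions with compact support in $\Sp$.

By \eqref{eq:loc}, $U$ solves the Euler--Lagrange equation of $\cQ$ in $\Sp$. Hence $\cQ(F)=\cQ(U)+\cQ(Z)$. The positive function $t^{2s}/h$ solves the same equation with $\lambda$ replaced by $2s(2s+m)>\lambda$, so Picone's inequality gives $\cQ(Z)\ge0$.

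Finally we apply Lemma \ref{lem:ext}(ii) with $v=u$ and a radial $\chi\ge0$ vanishing near the origin. Let $I=\int_0^\infty\chi(\rho)\rho^{2\beta+m-1}d\rho$. After an integration by parts in $\rho$, the left hand side equals $I\cQ(U)$. By \eqref{eq:polar}, the right hand side equals $I\ov\kappa_sc_{N,s}Q_\beta(\phi)$. Thus $\cQ(U)\ge0$ by Theorem \ref{th:Lich}.
\end{proof}

\subsection{The monotonicity formula}
Let $\Om$ be thick and $\Ds_{\ov\Om}u=0$ in $B_R$. For $\theta\in\Sp$ we write $U_r(\theta)=U(r\theta)$, $\dot U_r=r\de_rU_r$ and $h_r(\theta)=h_\Om(r\theta)$. We define
$$
\cD(r)=\int_{\cB_r}|\n U|^2d\mu,\qquad J(r)=\int_{\cB_r}\frac{|\n U|^2}{|X|^m}\,d\mu=\frac{\cD(r)}{r^m}+m\int_0^r\frac{\cD(\rho)}{\rho^m}\frac{d\rho}\rho .
$$
We use Lemma \ref{lem:ext}(ii) with radial $\chi$, and with $v=u$ and $v=1$. It gives $r^{-m}\cD(r)=\int_\Sp(U_r-a)\dot U_rh_r^2\,d\sigma$ for a.e.\ $r<R$ and all $a\in\R$. Hence, for these $r$ and $a$,
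\begin{equation}\label{eq:J}
J(r)=\int_\Sp(U_r-a)\dot U_r\,h_r^2\,d\sigma+m\int_0^r\!\!\int_\Sp(U_\rho-a)\dot U_\rho\,h_\rho^2\,d\sigma\frac{d\rho}\rho .
\end{equation}
If $J$ is finite, then it is locally absolutely continuous and
\begin{equation}\label{eq:Jp}
rJ'(r)=\int_\Sp(\dot U_r^2+|\n U_r|^2)\,h_r^2\,d\sigma .
\end{equation}
We also note the following. Suppose that $F=U_r$ satisfies the inequality of Proposition \ref{prop:Poin} for some $\G$, $\beta$ and $a$. Then, since $2\beta(U_r-a)\dot U_r\le\dot U_r^2+\beta^2(U_r-a)^2$,
\begin{equation}\label{eq:ACF}
2\beta\int_\Sp\Big((U_r-a)\dot U_r+\frac m2(U_r-a)^2\Big)h_\G^2\,d\sigma\le\int_\Sp(\dot U_r^2+|\n U_r|^2)\,h_\G^2\,d\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:Liou} (completed)]
Fix $\beta\in(\g,\beta_*)$. By Lemma \ref{lem:grad}, Proposition \ref{prop:Poin} applies on every half-sphere to extensions of test functions. By Lemma \ref{lem:ext}(i), for a.e.\ $r$ its inequality then holds for $F=U_r$ and some constant $a$.

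Here $h_\rho=h_\G$ for all $\rho$. So the last term of \eqref{eq:J} is the integral of the derivative of $\rho\mapsto\frac m2\int_\Sp(U_\rho-a)^2h_\G^2d\sigma$, and it is at most the value of this function at $r$. In particular $J$ is finite. From \eqref{eq:J}, \eqref{eq:Jp} and \eqref{eq:ACF} we get $2\beta J\le rJ'$, so $r^{-2\beta}J(r)$ is nondecreasing.

Let $R\ge1$. The growth assumption gives $\|P_t*(u1_\G)\|_{L^2(B_{2R})}\le CR^{N/2+\g}$ for $t\le2R$. Lemma \ref{lem:ext}(ii), applied with the square of a cutoff function, then yields
$$
\cD(R)\le CR^{-2}\int_{\cB_{2R}}U^2d\mu\le CR^{m+2\g}.
$$
Thus $J(R)\le CR^{2\g}$. Since $\g<\beta$, we conclude that $J\equiv0$. Hence $U$ is constant, and so is $u$.
\end{proof}

\section{Regularity estimates on open sets}\label{s:reg}

In this section the constants depend only on $N$, $s$, $\g$, $\kappa$ and the bounds in \eqref{eq:H0} or \eqref{eq:H1}. The sets $R^{-1}(\Om-x)$, $0<R\le1$, satisfy the same bounds as $\Om$.

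\begin{theorem}\label{th:loc}
Let $\Om$ be thick, and assume one of the following:
\begin{itemize}
\item[(a)] \eqref{eq:range} and \eqref{eq:H0} hold, and $\g\in(0,\beta_*)$;
\item[(b)] $s>1/2$, \eqref{eq:H1} holds, and $\g=1$.
\end{itemize}
If $x_0\in\ov\Om$, $0<R\le1$ and $\Ds_{\ov\Om}u=0$ in $B_R(x_0)$, then
$$
[u]_{C^{0,\g}(\Om\cap B_{R/2}(x_0))}\le CR^{-\g}\cN_u(x_0,R).
$$
\end{theorem}

We first reduce the theorem to a decay estimate at boundary points. Consider the normalized situation
\begin{equation}\label{eq:norm}
0\in\de\Om,\qquad\Ds_{\ov\Om}u=0\ \text{ in }B_1,\qquad\cN_u(0,1)\le1,
\end{equation}
and put
$$
\Theta_k=\max\Big(1,\ \max_{0\le i\le k}r_i^{-\g}O_u(0,r_i)\Big).
$$
Then $\Theta_0=1$ and $\Theta_{k-1}\le\Theta_k\le2^{N/2+\g}\Theta_{k-1}$. Since $\g<2s$, \eqref{eq:tel} gives
\begin{equation}\label{eq:NTheta}
\cN_{u-a_k}(0,r_k)\le C\Theta_kr_k^\g .
\end{equation}

\begin{lemma}\label{lem:red}
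To prove Theorem \ref{th:loc}, it suffices to show that \eqref{eq:norm} implies $\sup_k\Theta_k\le C$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$, $R=1$ and $\cN_u(0,1)\le1$. Let $x\in\Om\cap B_{1/2}$ and $d=\min(\mathrm{dist}(x,\de\Om),1/8)$. We claim that $O_u(x,r)\le Cr^\g$ for all $r\le1/2$. This is clear for $r\ge1/8$. If $d\le r<1/8$, then $B_r(x)\subset B_{2r}(z)$ for a nearest point $z\in\de\Om$, and we apply the assumed estimate in $B_{1/4}(z)$.

It now follows from \eqref{eq:tel} that $\cN_{u-a}(x,d)\le Cd^\g$ for some constant $a$. In $B_d(x)$, the function $v=(u-a)1_\Om$ solves $\Ds v=bv$, where $b(y)=c_{N,s}\int_{\R^N\setminus\Om}|y-\zeta|^{-M}d\zeta$ satisfies $|\n^jb|\le C_jd^{-2s-j}$ in $B_{3d/4}(x)$. Interior regularity for the fractional Laplacian, see e.g.\ \cite{FeR}, gives $|\n u|\le Cd^{\g-1}$ in $B_{d/2}(x)$. This proves the claim for $r\le d$. Since $\Om$ is thick, the claim implies the theorem by Campanato's argument.
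\end{proof}

\subsection{H\"older estimates}

\begin{proof}[Proof of Theorem \ref{th:loc} in case \textup{(a)}]
We claim that there is an integer $n$, depending only on the data, such that \eqref{eq:norm} implies
\begin{equation}\label{eq:good}
\Theta_k=\Theta_{k-1}\qquad\text{whenever }k\ge n\ \text{ and }\ \e_\Om(0,r_{k-n})\le2^{-n(N+1)} .
\end{equation}
We have $\e_\Om(0,r)\le2^N\e_\Om(0,\rho)$ for $r\le\rho\le2r$. Hence, by \eqref{eq:H0}, the number of indices $k$ not covered by \eqref{eq:good} is bounded, and the claim gives $\sup_k\Theta_k\le C$.

Suppose that the claim is false. Then for every $n$ there are $\Om_n$, $u_n$ and $k=k_n\ge n$ violating \eqref{eq:good}, so that $\Theta_k=r_k^{-\g}O_{u_n}(0,r_k)$. We define
$$
G_n=r_k^{-1}\Om_n,\qquad w_n(y)=\frac{u_n(r_ky)-a_k}{O_{u_n}(0,r_k)} .
$$
Then $\Ds_{\ov{G_n}}w_n=0$ in $B_{2^n}$ and
\begin{equation}\label{eq:wn}
\|w_n\|_{L^2(G_n\cap B_1)}=1,\qquad\int_{G_n\cap B_1}w_n=0 .
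\end{equation}
By \eqref{eq:NTheta}, and since $|a_i-a_k|\le C\Theta_kr_i^\g$ for $i\le k$,
\begin{equation}\label{eq:growth}
\cN_{w_n}(0,R)\le CR^\g\qquad\text{for }1\le R\le2^n .
\end{equation}
There are convex cones $\G_n$ with $|(G_n\triangle\G_n)\cap B_{2^n}|\le2^{1-n}$. In particular $|\G_n\cap B_1|\ge\kappa/2$ for large $n$. By Blaschke's selection theorem, along a subsequence $1_{G_n}\to1_\G$ in $L^1_{loc}$ and a.e., for some convex cone $\G$.

Fix $R\ge1$. Testing the equation with $\chi^2w_n$ for a cutoff function $\chi$, and using \eqref{eq:growth}, we get the Caccioppoli bound $[w_n]_{H^s(G_n\cap B_{2R})}\le C(R)$ for large $n$. For $\delta<1$ and $x\in G_n$, let $A_\delta w_n(x)$ be the mean of $w_n$ over $G_n\cap B_\delta(x)$. By thickness,
$$
\|w_n-A_\delta w_n\|_{L^2(G_n\cap B_R)}\le C(R)\delta^s .
$$
For fixed $\delta$, the sequence
$$
1_{G_n}A_\delta w_n=1_{G_n}\frac{1_{B_\delta}*(w_n1_{G_n})}{\max(1_{B_\delta}*1_{G_n},\kappa\delta^N)}
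$$
is precompact in $L^2(B_R)$. Therefore, along a subsequence, $w_n1_{G_n}\to w1_\G$ in $L^2_{loc}(\R^N)$ and a.e., for some function $w$. The quotients
$$
1_{G_n}(x)1_{G_n}(y)\frac{w_n(x)-w_n(y)}{|x-y|^{M/2}}
$$
are bounded in $L^2(B_R\times B_R)$ and converge a.e., hence weakly. For fixed $\vp\in C^\infty_c(\R^N)$ and large $R$, the contribution to $\cC_{G_n}(w_n,\vp)$ of the complement of $B_R\times B_R$ is $O(R^{\g-2s})$, by \eqref{eq:growth}. We conclude that $\Ds_{\ov\G}w=0$ in $\R^N$ and that $w$ satisfies \eqref{eq:growth} for all $R\ge1$. By Theorem \ref{th:Liou}, $w$ is constant. This contradicts the limit of \eqref{eq:wn}.
\end{proof}

\subsection{Lipschitz estimates}
Case (a) provides a H\"older exponent larger than $s$. Because of this, the error made in replacing $\Om$ by a cone in \eqref{eq:J} and \eqref{eq:Jp} is linear in the measure of their symmetric difference.

\begin{proof}[Proof of Theorem \ref{th:loc} in case \textup{(b)}]
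Assume \eqref{eq:norm}, let $\Theta_k$ be defined with $\g=1$, and fix $\alpha\in(s,1)$.

\smallskip
\emph{Step 1: bounds on the extension.} Let $k\ge3$. By \eqref{eq:NTheta} and case (a) in $B_{8r_k}$, we have $[u]_{C^\alpha(\Om\cap B_{4r_k})}\le C\Theta_kr_k^{1-\alpha}$. After rescaling, Lemma \ref{lem:grad} gives
\begin{equation}\label{eq:Ubound}
|\n U|\le C\Theta_k(t/r_k)^{\alpha-1}\ \text{ in }\cB_{r_k},\qquad\operatorname*{osc}_{\cB_{r_k}}U\le C\Theta_kr_k .
\end{equation}
In particular $J(r_3)\le C$.

Conversely, let $r=r_{k+1}$. By thickness, $h_\Om\ge C^{-1}$ on $(\Om\cap B_r)\times(0,r)$ and on $B_r\times(r/2,r)$. On the first set,
$$
|u(x)-U(x,t)|^2\le Cr^{2s}\int_0^r\tau^{1-2s}|\de_tU(x,\tau)|^2d\tau .
$$
Combining this with the usual Poincar\'e inequality on the second set, we obtain
\begin{equation}\label{eq:trace}
O_u(0,r_{k+1})^2\le Cr_k^{-m}\cD(r_k)\le CJ(r_k).
\end{equation}

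\smallskip
\emph{Step 2: almost monotonicity.} For $i\in\mathbb Z$ put $\e_i=\e_\Om(0,r_i)+2^{-|i|}$, and choose a convex cone $\G_i$ with $|(\Om\triangle\G_i)\cap B_{r_i}|\le\e_ir_i^N$. Define
$$
\eta_k(\rho)=\int_\Sp t^{2\alpha-2}|h_\rho-h_{\G_k}|\,d\sigma,\qquad e_k=\int_0^{r_k}\Big(\frac\rho{r_k}\Big)^\alpha\eta_k(\rho)\frac{d\rho}\rho .
$$
Let $k\ge3$ and $r\in(r_{k+1},r_k)$. By \eqref{eq:Ubound}, Proposition \ref{prop:Poin} applies with $F=U_r$, $\G=\G_k$ and $\beta=1$. So \eqref{eq:ACF} holds with a constant $a$ which is a mean of boundary values of $U_r$. By \eqref{eq:Ubound}, for $\rho\le r$ we have on $\Sp$
$$
|U_\rho-a|\le C\Theta_kr_k,\qquad|\dot U_\rho|+|\n U_\rho|\le C\Theta_kr_k(\rho/r_k)^\alpha t^{\alpha-1}.
$$
Since $0\le h_\rho,h_{\G_k}\le1$, replacing $h_r$ and $h_\rho$ by $h_{\G_k}$ changes the right hand sides of \eqref{eq:J} and \eqref{eq:Jp} by at most $C\Theta_k^2r_k^2(\eta_k(r)+e_k)$. After this replacement, the last term of \eqref{eq:J} is at most $\frac m2\int_\Sp(U_r-a)^2h_{\G_k}^2d\sigma$, as in the proof of Theorem \ref{th:Liou}. Hence \eqref{eq:ACF} gives
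$$
2J(r)\le rJ'(r)+C\Theta_k^2r_k^2\big(\eta_k(r)+e_k\big)\qquad\text{for a.e. }r\in(r_{k+1},r_k).
$$
We divide by $r^3$ and integrate, to get
\begin{equation}\label{eq:almost}
r_{k+1}^{-2}J(r_{k+1})\le r_k^{-2}J(r_k)+C\Theta_k^2e_k .
\end{equation}

\smallskip
\emph{Step 3: the errors are summable.} The $\e_i$ are bounded, and $\sum_{i\ge0}\e_i\le C$ by \eqref{eq:H1}. Comparing $\G_i$ and $\G_{i+1}$ with $\Om$ in $B_{r_{i+1}}$, we find
$$
|(\G_i\triangle\G_{i+1})\cap B_1|\le2^N\e_i+\e_{i+1}.
$$
Therefore $d_{j,k}:=r_j^{-N}|(\Om\triangle\G_k)\cap B_{r_j}|$ is at most $C$ times the sum of the $\e_i$ with $\min(j,k)\le i\le\max(j,k)$. It follows that
$$
\sum_{k\ge0}d_{k+l,k}\le C(1+|l|)^2\qquad\text{for every }l\in\mathbb Z .
$$
Let $l\ge0$ and $A=r_{k+l}^{-1}(\Om\triangle\G_k)$. Since $\alpha>s$,
\begin{align*}
\int_{r_{k+l+1}}^{r_{k+l}}\eta_k(\rho)\frac{d\rho}\rho&\le C\int_{\cB_1}t^{2\alpha-1-2s}\,P_t*1_A\,dX\\
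&\le C\int_A\frac{dy}{(1+|y|)^M}\le C\sum_{i\ge0}2^{-2si}d_{k+l-i,k}.
\end{align*}
Consequently $\sum_ke_k\le C\sum_{l,i\ge0}2^{-\alpha l-2si}(1+l+i)^2\le C$.

\smallskip
\emph{Step 4: conclusion.} Let $b_k=1+\max_{3\le i\le k}r_i^{-2}J(r_i)$. Then $b_3\le C$, and $\Theta_k^2\le Cb_k$ by \eqref{eq:trace}. So \eqref{eq:almost} gives $b_{k+1}\le(1+Ce_k)b_k$. By Step 3, $\sup_kb_k\le C$, and hence $\sup_k\Theta_k\le C$.
\end{proof}

\section{Proof of the main results}\label{s:main}

We first check the geometric hypotheses.

\begin{lemma}\label{lem:convex}
If $\Om$ is open and convex and $z\in\de\Om$, then $\int_0^\infty\e_\Om(z,r)\frac{dr}r\le C(N)$.

More generally, let $\Om$ be bounded, and suppose that near each boundary point it coincides with the image of a bounded convex open set under a $C^1$ diffeomorphism $\Upsilon$ of $\R^N$. Then $\Om$ is thick and satisfies \eqref{eq:H0}. If the maps $D\Upsilon$ are Dini continuous, then \eqref{eq:H1} holds.
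\end{lemma}

\begin{proof}
Let $\Om$ be convex, with $z=0$ and $\Om\subset\{y_N>0\}$. The set
$$
\G_r=\{y:\ y_N>0,\ ry/y_N\in\Om\}
$$
is a convex cone or is empty. The empty set is a limit of convex cones, so in both cases $\G_r$ can be used to bound $\e_\Om(0,r)$. For $y_N>0$ let $\ell(y)\in[0,\infty]$ be such that $\{r>0:ry\in\Om\}=(0,\ell(y))$. Then $y\in\G_r$ if and only if $r<y_N\ell(y)$. Hence
$$
\int_0^\infty\e_\Om(0,r)\frac{dr}r\le\int_{B_1}\int_0^\infty|1_\Om(ry)-1_{\G_r}(y)|\frac{dr}r\,dy\le\int_{B_1\cap\{y_N>0\}}|\log y_N|\,dy .
$$

In the general case, thickness is clear, and finitely many maps $\Upsilon$ suffice. Let $\varpi$ be a common local modulus of continuity of their differentials. For $z\in\de\Om$, let $\Om_z$ be the convex set obtained by replacing $\Upsilon$ with its first order Taylor polynomial at $\Upsilon^{-1}(z)$. For small $r$, the set $(\Om\triangle\Om_z)\cap B_r(z)$ lies within distance $Cr\varpi(Cr)$ of $\de\Om_z$. Thus $\e_\Om(z,r)\le\e_{\Om_z}(z,r)+C\varpi(Cr)$, and both assertions follow.
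\end{proof}

Now let $\Om$ be bounded and thick. By \cite[Theorem 1.1]{CK}, the semigroup $(T_t)$ of the form $\cC_\Om$ on $H^s(\Om)$ has a continuous kernel on $\ov\Om\times\ov\Om$, bounded by $C\min(t^{-N/2s},t|x-y|^{-M})$ for $t\le1$. Since $|x-y|^{-M}$ is bounded from below on $\Om\times\Om$, the form has a spectral gap. So $\|T_tf\|_\infty\le Ce^{-t/C}\|f\|_1$ for $t\ge1$ if $\int_\Om f=0$. For bounded $f$ with zero mean, $\cG f=\int_0^\infty T_tf\,dt$ is therefore a continuous solution of \eqref{eq:N}, and
\begin{equation}\label{eq:Green}
|\cG f(x)|\le C\int_\Om\frac{|f(y)|}{|x-y|^m}\,dy .
\end{equation}
Note also that \eqref{eq:N} forces $\int_\Om f=0$, and that it determines $u$ up to a constant.

\begin{lemma}\label{lem:two}
Let $\Om$ be bounded and thick, and assume \textup{(a)} or \textup{(b)} of Theorem \ref{th:loc}. Let $f\in L^\infty(\Om)$ have zero mean and let $u=\cG f$. Then, for $x,x'\in\Om$ and $\rho=|x-x'|$,
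$$
|u(x)-u(x')|\le C\sum_{z\in\{x,x'\}}\int_\Om\min\Big(1,\frac\rho{|y-z|}\Big)^\g\frac{|f(y)|}{|y-z|^m}\,dy .
$$
\end{lemma}

\begin{proof}
Fix $R_0\le1$ with $|B_{R_0}|\le|\Om|/2$ and put $R_j=2^{-j}R_0$. If $\rho\ge R_0/16$, the estimate follows from \eqref{eq:Green}. Otherwise, let $n\ge1$ satisfy $R_{n+1}<8\rho\le R_n$. We split $\Om$ into
$$
A_0=\Om\setminus B_{R_1}(x),\qquad A_j=\Om\cap B_{R_j}(x)\setminus B_{R_{j+1}}(x)\ \ (0<j<n),\qquad A_n=\Om\cap B_{R_n}(x).
$$
Let $g$ be the uniform probability density on $\Om\setminus B_{R_0}(x)$, and put
$$
u_j=\cG\Big(f1_{A_j}-g\int_{A_j}f\Big).
$$
Then $u=\sum_ju_j$. Since $\Om$ is bounded, \eqref{eq:Green} gives
\begin{equation}\label{eq:uj}
|u_j(z)|\le C\int_{A_j}\frac{|f(y)|}{|y-z|^m}\,dy\qquad\text{for }z\in\Om .
\end{equation}
This handles $u_n$, because $|y-x|\le16\rho$ on $A_n$. For $j<n$ we have $\Ds_{\ov\Om}u_j=0$ in $B_{R_{j+1}}(x)$. By \eqref{eq:uj} and Fubini's theorem, $\cN_{u_j}(x,R_{j+2})\le CR_j^{-m}\|f\|_{L^1(A_j)}$. Since $\rho<R_{j+3}$, Theorem \ref{th:loc} yields
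$$
|u_j(x)-u_j(x')|\le C(\rho/R_j)^\g R_j^{-m}\|f\|_{L^1(A_j)} .
$$
Summing over $j$ completes the proof.
\end{proof}

\subsection{Proof of the main results (completed)}

\begin{proof}[Proof of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} (completed)]
By Lemma \ref{lem:convex}, it is enough to prove Theorem \ref{th:3}. Suppose first that $f$ is bounded.

For the H\"older estimate, choose $\g\in(2s-N/p,\beta_*)$. The norm in $L^{p/(p-1)}(\R^N)$ of $\min(1,\rho/|y|)^\g|y|^{-m}$ equals $C\rho^{2s-N/p}$. So the estimate follows from Lemma \ref{lem:two} and H\"older's inequality.

If $s>1/2$ and \eqref{eq:H1} holds, let $I(x)$ denote the integral in \eqref{eq:pot}. Lemma \ref{lem:two} with $\g=1$ gives
\begin{equation}\label{eq:Haj}
|u(x)-u(x')|\le C|x-x'|\big(I(x)+I(x')\big).
\end{equation}
Since $I$ is bounded and continuous, $u$ is Lipschitz and \eqref{eq:pot} holds.

In general, we approximate $f$ in $L^p(\Om)$ by bounded functions with zero mean, where $p=2N/(N+2s)$ in the case of Theorem \ref{th:2}. In both cases $p\ge2N/(N+2s)$, so the solutions with zero mean converge in $H^s(\Om)$, and the H\"older estimate passes to the limit. In the case of Theorem \ref{th:2}, applying \eqref{eq:pot} to differences shows that they also converge in $W^{1,1}(\Om)$. Hence \eqref{eq:pot} and \eqref{eq:Haj} hold a.e. Finally, $|y|^{2s-1-N}$ belongs to $L^{\frac N{N-2s+1},\infty}(\R^N)$, so $\|I\|_\infty\le C\|f\|_{L^{N/(2s-1),1}}$. The Lipschitz bound then follows from \eqref{eq:Haj}.
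\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\Phi(z)=|z|^{-2s}/(2s)$, so that $\n_y\Phi(x-y)=(x-y)|x-y|^{-M}$.

(i) Let $\Om$ be a bounded convex planar domain whose corners are dense in $\de\Om$. Suppose that $u=\cG f\in C^1(\ov\Om)$ for every $f\in C^\infty_c(\Om)$ with zero mean. Let $z$ be a corner, with tangent cone $\G$, and let $e=\n u(z)$. The functions $(u(z+ry)-u(z))/r$ are uniformly Lipschitz and tend to $e\cdot y$ as $r\to0$. Since $2s>1$, dominated convergence shows that $\Ds_{\ov\G}(e\cdot y)=0$ in $\R^2$. Hence, for all $x\in\G$,
$$
0=p.v.\int_\G\frac{e\cdot(x-y)}{|x-y|^M}\,dy=\int_{\de\G}e\cdot\nu(y)\,\Phi(x-y)\,dy .
$$
We let $x$ tend to a point of either side of $\G$. As $\Phi$ is not locally integrable on a line, $e$ is orthogonal to both normals, so $e=0$.

By density of the corners, $\n u=0$ on $\de\Om$, and thus $u$ is constant on $\de\Om$. On the other hand, these solutions together with the constants span a dense subspace of $H^s(\Om)$. Indeed, if $\cC_\Om(\cG f,v)=\int_\Om fv$ vanishes for all such $f$, then $v$ is constant. By the trace theorem, every function in $H^s(\Om)$ would then have constant trace, which is absurd.

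(ii) We may assume that $\R^2\setminus\G=\{y_2\le-a|y_1|\}$ with $a>0$. Let $D=\G\cap S^1$. For $\beta\in[0,1]$, let $\lambda(\beta)$ be the minimum of $Q_\beta$ among the functions in $H^s(D)$ which are odd in $x_1$ and have unit $L^2$ norm. Then $\lambda(0)>0$. Moreover $\lambda$ is continuous, because $\beta\mapsto k_\beta-k_0$ is continuous in $L^1(S^1)$.

We apply \eqref{eq:flux} on the whole circle with $E=e_1$. Since $k_1-\hat k$ is constant, it shows that $\int_{S^1\setminus B_\delta(x)}(k_0x_1-k_1\om_1)d\om\to0$ uniformly in $x$. Also, $k_0x_1-k_1\om_1$ is integrable on $D\times(S^1\setminus D)$. Therefore \eqref{eq:Q} gives
$$
Q_1(x_1)=-\int_Dx_1\int_{\R^2\setminus\G}\de_{y_1}\Phi(x-y)\,dy\,dx .
$$
The integral of $\de_{y_1}\Phi(x-y)$ over a horizontal segment $\{|y_1|\le b\}$ equals $\Phi(x-(b,y_2))-\Phi(x-(-b,y_2))$, which has the sign of $x_1$. Hence $\lambda(1)<0$, and so $\lambda(\beta)=0$ for some $\beta\in(0,1)$. If $\phi$ is a corresponding minimizer, then by parity $Q_\beta(\phi,\cdot)=0$ on all of $H^s(D)$. By \eqref{eq:polar}, $u(y)=|y|^\beta\phi(y/|y|)$ is the required solution.
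\end{proof}

\end{document}
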